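\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{p_{\mathrm{hi}}}
\newcommand{\pl}{p_{\mathrm{lo}}}
\newcommand{\diag}{\operatorname{diag}}
\title{When Patience Cannot Save Joint Activity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Partners who learn from a joint activity may lose it however patient they are and whatever strategies they use. We study the economy of \citet{zhang}, in which a responder privately observes a persistent preference, pays a cost when joining is read as personal interest, and generates noisy public feedback by taking part. When the responder's long-run propensity to want the activity is public, we determine what patient partners can achieve in any equilibrium, for any persistence and any informative feedback. One number, defined by single-agent stopping problems, decides the outcome. If it is zero, activity ends in every Nash equilibrium at every discount factor. If it is positive, the limit equilibrium outcomes are exactly the feasible ones that give the responder between zero and that number. For high propensities, the dividing line is a closed-form threshold on a likelihood ratio. Better feedback never shrinks the limit set. When the propensity must be learned, activity dies out in every equilibrium for each propensity at which the number is zero, and feedback of any informativeness can leave the pair strictly worse off than none. The same results apply to a repeated lemons market with Markov quality and reviews.
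\end{abstract}

\section{Introduction}\label{sec:intro}

People who expect to spend years together can keep accounts. One partner may put up with a bad day because the other will make up for it, and a favor claimed too often can be withdrawn. It is therefore tempting to blame the end of a valuable shared activity on short sight or poor coordination. Yet the accounts can rest only on what both partners see, and taking part changes what they see. Can learning from an activity end it even when both partners are patient and coordinate as well as possible?

\citet{zhang} identifies a way in which good experience does harm. A responder values joining an activity as a gesture toward the proposer, and loses part of that value when joining is put down to personal interest. Reports suggesting that the responder likes the activity make the gesture less convincing, and participation stops. The main results of that paper assume that partners ignore the future. Its forward-looking comparisons concern Markov equilibria at two report strengths, and it observes that history-dependent punishments can restore full participation in its example with exact reports. This leaves open whether the loss reflects the environment or the behavior assumed.

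We answer this question without restricting behavior. Suppose first that the responder's type, the long-run share of days on which they want the activity, is public. The outcome then depends on a single number, which we call the sustainable gain. When it is zero, every Nash equilibrium stops the activity for good as soon as the public forecast of interest reaches the type, and the expected number of active days is bounded independently of patience. When it is positive, patient partners can approach every feasible outcome that gives the responder between zero and the sustainable gain, and nothing else. These outcomes include the most frequent activity that the responder could tolerate under any arrangement. A small improvement in feedback can thus take the best outcome from no activity to that maximum.

The sustainable gain has a simple description. The responder occasionally announces today's preference. Between announcements, activity follows a rule based only on reports, and a claim of disinterest is sometimes audited. No equilibrium gives a patient responder more, although equilibria may reveal preferences partially and depend on the whole past. For high types, the gain is positive exactly when the most incriminating run of reports has a likelihood ratio above the ratio of the responder's benefits on wanted and unwanted days. At Zhang's baseline payoffs and persistence, the feedback estimated there from couples' diaries falls short of this threshold.

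The results separate two roles of feedback. With a public type, it helps: more informative reports, whether they require participation or not, never shrink the limit set. With an unknown type, reports also reveal the type itself. Activity then dies out in every equilibrium for the types whose sustainable gain is zero. Moreover, for a broad class of priors, partners who would take part every day without reports lose part of that activity under any informative feedback, and the loss survives as they become patient.

The economy is also a lemons market, with unwanted days in the role of good cars. Our results say exactly when reviews and a long horizon can keep such a market open for a seller whose quality changes over time.

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} describes the economy. Sections~\ref{sec:public} and~\ref{sec:unknown} treat public and unknown types, and Sections~\ref{sec:scope} and~\ref{sec:end} give the limits of the analysis and conclude.

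\section{Related literature}\label{sec:lit}

The payoffs, the preference process and the accounting identity below come from \citet{zhang}, who builds on the image motives of \citet{bt}. Because attributions must be correct each day, they act like the choices of short-run players. Such players bound what a patient agent can obtain \citep{fkm,fl}, and under imperfect monitoring the loss depends on a likelihood ratio, as in \citet{amp}. With a public type and independent daily preferences, our formula is essentially an instance of that theory. With persistence, one preference affects many later reports, and a lie leaves the responder and the proposer with different beliefs. The problem then no longer reduces to a single day.

Markov private information is well understood in several other settings. \citet{et} obtain efficiency under private values, and \citet{el} study the choice between pooling and signaling through a control problem over beliefs. \citet{rsv} characterize limit payoffs in sender--receiver games without feedback. \citet{htv} allow interdependent values and imperfect monitoring, and characterize a subset of equilibrium payoffs based on truthful reporting; apart from punishments, they show this restriction to be without loss under independent private values. Here payoffs depend on beliefs, and withholding information can be essential. To our knowledge, the full limit set has not been obtained for a game combining such payoffs with persistent private information and noisy feedback. Better monitoring enlarges equilibrium sets in \citet{kandori} and \citet{ko}. Their arguments let players ignore additional information, which an attribution cannot do, so Proposition~\ref{prop:blackwell} needs a different proof.

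Trade can also stop in models of reputation. In \citet{ev}, the wish to separate from a bad type drives customers away. A good seller of fixed quality survives by selling at a loss in \citet{bi}; records govern screening in \citet{kr} and exclusion in \citet{ks}. \citet{pei} bounds the payoffs of a patient player with a fixed private cost, and \citet{lw} study commitment types when private signals are drawn afresh each period. Our responder has a changing state and no commitment type. The result for unknown types is in the spirit of the impermanent reputations of \citet{cms}, and uses an entropy bound as in \citet{gossner}.

Our construction combines familiar tools: promised values \citep{aps}, indexed by the private state \citep{fp}; large penalties after rare outcomes \citep{mirrlees}; and transfers tied to an ex post signal \citep{rs}. The main new step is the matching bound over all equilibria, which carries a signed weighting of the two preferences through the same filter as the public belief.

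\section{Joint activity between partners who look ahead}\label{sec:model}

\subsection{The daily interaction}

We use the economy of Section~8 of \citet{zhang}, with general reports and with the messages and public lotteries allowed in that paper's earlier sections. On day $j=1,2,\dots$, the responder privately observes a preference $\theta_j\in\{H,L\}$, where $H$ means wanting the activity. The preference persists with probability $\gamma\in[0,1)$. Otherwise it is redrawn and equals $H$ with probability $\pi\in(0,1)$, the responder's \emph{type}. The probabilities of $H$ tomorrow after $H$ and $L$ today are
\[
\ph=\gamma+(1-\gamma)\pi,\qquad \pl=(1-\gamma)\pi,
\]
and $\Pi$ is the transition matrix. The \emph{forecast} $P_j$ is the public probability of $H$ at the start of day $j$. Until Section~\ref{sec:unknown}, the type is public and $P_1\in(0,1)$ is arbitrary.

Each day has four public steps. First, the responder accepts or declines, attaching a message from a finite set with at least two elements. The probability of $H$ after this move is the \emph{attribution} $q_j$. Second, a lottery is drawn. Third, if the responder accepted, the proposer decides whether to implement the activity. The day is \emph{active}, $J_j=1$, if it is implemented and \emph{idle}, $J_j=0$, otherwise. Fourth, a report $y_j$ is drawn from a finite set with probabilities $k^{J_j}_{\theta_j}(y)$. Without outside feedback $k^0_H=k^0_L$, but we allow any $k^0$. The proposer observes only the public history.

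The proposer receives $J_jv_{\theta_j}$ and the responder $J_j(d_{\theta_j}-\kappa q_j)$. Both discount by $\delta\in(0,1)$, and $u_1$ and $u_2$ denote their expected discounted average payoffs.

\begin{assumption}[Payoffs and feedback]\label{ass}
$0<d_L<d_H<\kappa$, $v_H,v_L>0$ and $k^1_H\ne k^1_L$.
\end{assumption}

This assumption holds throughout. A \emph{Nash equilibrium} consists of strategies and attributions such that attributions obey Bayes' rule on the path and each strategy is optimal given the other strategy and the attributions. A \emph{perfect Bayesian equilibrium} requires optimality after every history, with Bayesian updating wherever possible. One always exists: in the \emph{zero equilibrium} the responder declines, and an acceptance would be attributed to $H$ and implemented.

Let $x_\theta=(1-\delta)\sum_j\delta^{j-1}\Pr(J_j=1,\theta_j=\theta)$. Since implementation conveys nothing further about the preference, $\E[J_jq_j]=\Pr(J_j=1,\theta_j=H)$. This gives Zhang's accounting identity,
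\begin{equation}\label{eq:account}
u_1=v_Hx_H+v_Lx_L,\qquad u_2=d_Lx_L-(\kappa-d_H)x_H.
\end{equation}
We therefore describe outcomes by the \emph{frequencies} $(x_H,x_L)$. Write $\Delta=d_H-d_L$ and $\widehat p=d_L/(\kappa-\Delta)<1$. Taking part under both preferences benefits the responder on average exactly when the forecast is below $\widehat p$.

For the market interpretation, let a seller own one unit each day. Competitive buyers value it at $\kappa$ in state $L$ and at zero in state $H$, and the seller's cost is $\kappa-d_\theta$. The price is $\kappa(1-q_j)$ and the margin is $d_\theta-\kappa q_j$. Reports are reviews, and the proposer is a platform that earns a commission and can suspend sales.

\subsection{Audits and trials}

How cheaply can a false claim of $L$ be punished? Let $\Lambda\in(1,\infty]$ be the largest ratio $k^a_H(y)/k^a_L(y)$ over $a\in\{0,1\}$ and possible reports $y$, attained at $(a^*,y^*)$. An $n$-day \emph{audit} sets $J=a^*$ on each day and \emph{convicts} if all $n$ reports are $y^*$. If $\Lambda<\infty$, conviction is $F^n(1)$ times as likely when the first day is $H$ as when it is $L$, where $F^n$ is the $n$th iterate of
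\begin{equation}\label{eq:F}
F(z)=\Lambda\,\frac{\ph z+1-\ph}{\pl z+1-\pl}.
\end{equation}
This function is positive, nondecreasing, concave and bounded on $[0,\infty)$. It has a unique fixed point $\Lambda^*\ge\Lambda$, with $F^n(1)\uparrow\Lambda^*$, and $F(z)\le z$ if and only if $z\ge\Lambda^*$. Set $\Lambda^*=\infty$ if $\Lambda=\infty$.

A \emph{trial} $\sigma$ is a rule that decides whether each day is active, and when to end, using an initial lottery with finitely many outcomes and the reports received so far. Its length $T$ is at least one and bounded. The responder makes no choices in a trial, so attributions follow from an \emph{opening belief} $q_1=q$ through $q_{j+1}=q_j^{J_j,y_j}$, where
\begin{equation}\label{eq:update}
q^{a,y}=\pl+\gamma\,\frac{q\,k^a_H(y)}{q\,k^a_H(y)+(1-q)k^a_L(y)}.
\end{equation}
The fraction is read as one whenever $k^a_L(y)=0$ and as zero whenever $k^a_H(y)=0$. Thus $q^{a,y}$ is continuous and nondecreasing in $q\in[0,1]$. Given a daily \emph{charge} $g$ and a \emph{premium} $r$ for ending in state $H$, define
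\begin{equation}\label{eq:Y}
Y^q_\theta(\sigma)=\E\Bigl[\sum_{j=1}^T\bigl\{J_j(d_{\theta_j}-\kappa q_j)-g\bigr\}+r\one\{\theta_{T+1}=H\}\Bigm|\theta_1=\theta\Bigr].
\end{equation}
Here $Y^1_H$ and $Y^0_L$ are the values of truthfully announcing today's preference and then running the trial, while $Y^0_H$ is the value of falsely announcing $L$.

Call $(g,r,\tau)$ a \emph{certificate} if $0\le\tau\le1/\Lambda^*$ and every trial satisfies
\begin{equation}\label{eq:cert}
Y^1_H(\sigma)\le r,\qquad Y^0_L(\sigma)\le\tau\bigl[Y^0_H(\sigma)-r\bigr].
\end{equation}
The first inequality says that no trial gives $H$ more than its premium. The second says that no trial gives $L$ a surplus once the rent of a lying $H$ has been removed, at a cost of $\tau$ per unit. The \emph{sustainable gain} $g^*$ is the lowest charge in any certificate. The minimum is attained and nonnegative (Lemma~\ref{lem:cert}). It depends on neither $\delta$ nor the proposer's payoffs.

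\section{What patience can sustain}\label{sec:public}

\subsection{All equilibria with a public type}

Our main result shows that the sustainable gain governs the entire equilibrium set.

\begin{proposition}[The limit of equilibrium outcomes]\label{prop:main}
Let the type be public.
\begin{enumerate}
\item[(i)] There is a constant $K$ such that, for every $\delta$, every Nash equilibrium satisfies $0\le u_2\le g^*+K(1-\delta)$.
\item[(ii)] If $g^*>0$, the sets of Nash and of perfect Bayesian equilibrium frequencies both converge in the Hausdorff metric, as $\delta\to1$, to
\[
X^*=\bigl\{(x_H,x_L)\in[0,\pi]\times[0,1-\pi]:\ 0\le d_Lx_L-(\kappa-d_H)x_H\le g^*\bigr\}.
\]
\item[(iii)] If $g^*=0$, then for every $\delta$ and every Nash equilibrium, almost surely no activity occurs on or after the first day with $P_j\ge\pi$. The undiscounted expected number of active days is bounded by a constant independent of $\delta$ and of the equilibrium.
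\end{enumerate}
\end{proposition}

Appendix~\ref{app:bound} proves (i) and (iii), and Appendix~\ref{app:construct} proves (ii). The bound rests on an observation about the move that most suggests interest on a given day. If both preferences make that move, both obtain its value, at an attribution no lower than the forecast. Pooling would then do at least as well. If only $H$ makes it, $H$ is valued as if fully revealed, and $L$ obtains the value of some other move that $H$ could copy. Full separation would then do at least as well. Partial revelation is therefore never needed at the top of the equilibrium set.

To follow this comparison over time, we weight $L$'s value by one and $H$'s by $-\tau$. The restriction $\tau\le1/\Lambda^*$ keeps the total weight of every later report history nonnegative, so that a higher attribution always lowers the weighted value.

The construction explains why even a tiny sustainable gain is enough. Most of the time, the responder's promised value moves with the reports so as to leave them indifferent about their announcement. This supports any frequencies, but a promise cannot rise forever. Near the top, the partners need an arrangement that provides incentives using only reductions in the promise. One exists below $g^*$ and none exists above it. When it exists, patient partners can start below the top and almost never use it within the horizon that matters to them.

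\subsection{How informative feedback must be}

Two simple arrangements give a lower bound on $g^*$: taking part every day, and announcing every day with activity only under $L$. Define
\[
s(p)=\max\Bigl\{0,\ d_L-\frac{d_H}{\Lambda^*},\ d_L-(\kappa-d_H)\frac{p}{1-p}\Bigr\}.
\]

\begin{proposition}[The feedback threshold]\label{prop:closed}
The sustainable gain satisfies $(1-\pi)s(\pi)\le g^*\le(1-\pi)s(\pl)$. Hence:
\begin{enumerate}
\item[(i)] If $\pi<\widehat p$ or $\Lambda^*>d_H/d_L$, then $g^*>0$. If $\gamma=0$, then $g^*=(1-\pi)s(\pi)$.
\item[(ii)] If $(1-\gamma)\pi\ge\widehat p$, then $g^*=(1-\pi)\max\{0,d_L-d_H/\Lambda^*\}$, which is zero if and only if
\begin{equation}\label{eq:threshold}
\Lambda\le\frac{d_H}{d_L}\cdot\frac{d_L+\Delta\pl}{d_L+\Delta\ph}.
\end{equation}
\end{enumerate}
\end{proposition}

Appendix~\ref{app:closed} gives the proof. In part (ii), only the most incriminating report matters, however rare it is. Persistence lowers the required accuracy because later reports also bear on today's claim.

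\begin{corollary}[All or nothing]\label{cor:jump}
As $\delta\to1$, the highest equilibrium value of $x_H+x_L$ converges to zero if $g^*=0$ and to $\min\{1,(1-\pi)/(1-\widehat p)\}$ if $g^*>0$. In the latter case, the proposer's highest payoff, and the highest joint payoff if $v_H+d_H\ge\kappa$, converge to their maxima over all feasible frequencies with $u_2\ge0$.
\end{corollary}

\begin{proof}
These maxima are attained at $x_L=1-\pi$ and $x_H=\min\{\pi,d_L(1-\pi)/(\kappa-d_H)\}$. There $u_2=\max\{0,d_L-(\kappa-\Delta)\pi\}\le(1-\pi)s(\pi)\le g^*$, so the point lies in $X^*$. Apply Proposition~\ref{prop:main}.
\end{proof}

Zhang's baseline has $d_L=3/2$, $d_H=5/2$ and $\kappa=3$, so $\widehat p=3/4$. The diary-shaped report, without outside feedback, has $\Lambda=264/173\approx1.53$. This satisfies~\eqref{eq:threshold} whenever $\pl\ge3/4$ and $\gamma\le1/5$. At the baseline persistence $\gamma=0.05$, every type $\pi\ge15/19$ therefore has $g^*=0$. The threshold there is about $1.63$, inside the sampling range of about $1.22$--$1.89$ that Zhang reports for $\Lambda$, so this conclusion concerns the point estimate.

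For types between $\widehat p$ and $\widehat p/(1-\gamma)$, the two simple arrangements do not suffice. Keep these payoffs, let $\gamma=1/5$ and $\pi=17/20$, and let a participation report be positive with probabilities $0.9$ and $0.6$ under $H$ and $L$, with no outside feedback. Then $1.63<\Lambda^*<5/3$ and $s(\pi)=0$. Now consider the trial that is active on its first day, and on its second only after a negative report. With $g=r=0$, it has $Y^0_L=1.556$ and $Y^0_H=2.534<1.63\,Y^0_L$. It violates~\eqref{eq:cert} for every allowed $\tau$, so $g^*>0$. Here activity is saved by an announcement followed by a day of pooling.

\subsection{Can better feedback hurt?}

Partners can disregard a report when scheduling the activity, but not when interpreting participation. In Zhang's Markov comparison, exact outside reports can indeed lower the best joint value. For patient partners free to use any equilibrium, this reversal disappears.

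\begin{proposition}[The value of feedback with a public type]\label{prop:blackwell}
If $k^0$ and $k^1$ are each replaced by a more informative experiment in Blackwell's order, $g^*$ weakly rises, and the limit set of equilibrium frequencies weakly expands.
\end{proposition}

The reason, proved in Appendix~\ref{app:closed}, is that finer reports leave a truthful responder's expected attribution unchanged and raise that of an $H$ who has claimed $L$. The result covers the addition of outside reports to participation reports of any strength. By Corollary~\ref{cor:jump}, they change the proposer's best limit payoff only if they make $g^*$ positive. Exact outside reports at any positive frequency give $\Lambda=\infty$ and $g^*=(1-\pi)d_L$, so every feasible outcome with $u_2\ge0$ is then a limit of equilibria.

\section{When the partners must learn the type}\label{sec:unknown}

Now let $\pi$ be drawn from any prior on $(0,1)$ with mean $\bar\pi$, and let $\theta_1=H$ with probability $\pi$. Neither partner observes $\pi$. The responder learns it privately from their own preferences and may manipulate what the proposer learns. This is the learning environment of Section~4 of \citet{zhang}, with daily meetings and without its prescribed behavior. Write $g^*(\pi)$ for the sustainable gain of a public type $\pi$, and let
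\[
\bar x=\E\bigl[\min\{1,(1-\pi)/(1-\widehat p)\}\bigr].
\]

\begin{proposition}[What learning must end]\label{prop:unknown}
Let the type be unknown.
\begin{enumerate}
\item[(i)] For every $\delta$ and every Nash equilibrium, the share of active days vanishes for the types with no sustainable gain:
\[
\lim_{n\to\infty}\E\Bigl[\one\{g^*(\pi)=0\}\,\frac1n\sum_{j\le n}J_j\Bigr]=0.
\]
\item[(ii)] For every $\delta$ and every Nash equilibrium, $\limsup_n\frac1n\sum_{j\le n}\E J_j\le\bar x$. The supremum of $x_H+x_L$ over Nash equilibria has upper limit at most $\bar x$ as $\delta\to1$.
\item[(iii)] Suppose the prior's support is bounded away from one and $d_Lk^1_H(y)>d_Hk^1_L(y)$ for some $y$. For all $\delta$ close to one, there is a perfect Bayesian equilibrium in which every type has a positive long-run share of active days.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:unknown} gives the proof. A high type might hope to hide among lower ones by choosing when to take part. But only a limited amount can be learned about the type, so attributions on active days eventually approach those that would prevail if it were public. Distant play then resembles an equilibrium with a public type, to which Proposition~\ref{prop:main}(iii) applies.

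Parts (i) and (iii) meet when $\gamma=0$, there is no outside feedback, and the prior's support is bounded away from one. Types at or above $\widehat p$ then lose the activity in every equilibrium if $\Lambda\le d_H/d_L$, and patient partners can keep it if $\Lambda>d_H/d_L$.

\begin{corollary}[Feedback can be worse than none]\label{cor:harm}
Suppose $\bar\pi\le d_L/\kappa$ and $\Pr(\pi>\widehat p)>0$. Without reports, activity on every day is an equilibrium outcome for every $\delta$. With any reports satisfying Assumption~\ref{ass}, every Nash equilibrium gives the proposer strictly less, and gives the pair strictly less if $v_H+d_H>\kappa$. These losses are bounded away from zero as $\delta\to1$.
\end{corollary}

\begin{proof}
Without reports, daily acceptance keeps the attribution at $\bar\pi$ and yields $d_\theta-\kappa\bar\pi\ge0$. It is an equilibrium outcome when deviations lead to the zero equilibrium. With reports, $\bar x<1$, so Proposition~\ref{prop:unknown}(ii) makes $1-x_H-x_L$ positive, and bounded away from zero as $\delta\to1$. By~\eqref{eq:account}, the proposer loses at least $\min\{v_H,v_L\}$ times this amount, and the pair at least $\min\{v_H+d_H-\kappa,v_L+d_L\}$ times it.
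\end{proof}

Zhang's baseline payoffs and Beta prior satisfy all of these conditions. The harm from good experience thus survives foresight and equilibrium selection, although the set of types that must lose changes. Public types between the one-day threshold $d_L/\kappa$ and $\widehat p$ can be rescued by patience. Types above $\widehat p$ cannot keep all their activity, and those with $g^*(\pi)=0$ keep none of it in the long run.

\section{Robustness and scope}\label{sec:scope}

The negative results need neither messages nor lotteries, and hold for every Markov equilibrium of Zhang's forward-looking economy under any refinement. The construction uses both devices and history-dependent promises. We therefore do not determine the best monotone Markov equilibrium at intermediate report strengths, which Zhang also leaves open.

The formula for the responder's best payoff does not depend on a linear cost. Replace $\kappa q$ by any nondecreasing Lipschitz function of $q$ running from $0$ to $\kappa$. Lemmas~\ref{lem:cert}--\ref{lem:max} and Steps~1--3 of Appendix~\ref{app:construct} apply unchanged, so that payoff still converges to $g^*$. The remaining results use~\eqref{eq:account}. Having two preferences matters throughout, since it reduces the incentive problem to one premium and one multiplier.

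With an unknown type, we do not characterize the limit set. Proposition~\ref{prop:unknown}(i) establishes a vanishing share of active days, not a last active day, and its rate may depend on $\delta$. Corollary~\ref{cor:harm} concerns the proposer and the pair; it makes no claim about the responder alone.

\section{Conclusion}\label{sec:end}

Whether good experience ends an activity is not only a matter of how far partners look ahead. With a public type, either no equilibrium keeps the activity alive, or patient partners can sustain as much of it as the responder can bear. Single-agent trials decide between these cases, and for high types the test is a single likelihood ratio. Feedback about a given day helps because it makes claims of disinterest credible. Feedback that accumulates into knowledge of the person can remove activity that ignorance would have sustained, and no degree of patience restores all of it.

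\appendix

\section{Bounds over all equilibria}\label{app:bound}

Vectors are indexed by $(H,L)$. Write $d=(d_H,d_L)$, $\one=(1,1)$, $R=(r,0)$, $Y^q=(Y^q_H,Y^q_L)$ and $k^a(y)=(k^a_H(y),k^a_L(y))$. Reports impossible under both preferences are discarded.

\subsection{Certificates and signed weights}

\begin{lemma}[Certificates]\label{lem:cert}
Every certificate has $g\ge0$ and $-g/(1-\ph)\le r\le g/\pl$. The lowest charge is attained.
\end{lemma}

\begin{proof}
For the trial consisting of one idle day, \eqref{eq:cert} reads
\[
r(1-\ph)\ge-g,\qquad r\bigl[\pl+\tau(1-\ph)\bigr]\le(1-\tau)g.
\]
Substituting the first inequality into the second, with $\pl/(1-\ph)=\pi/(1-\pi)$, gives $g/(1-\pi)\ge0$. The bounds on $r$ follow. The certificates with $g\le d_H$ thus form a compact set, which contains $(d_H,0,0)$.
\end{proof}

Fix a certificate. Let $e=(1,0)$ and $\ell=(-\tau,1)$, and let $\mathcal M$ be the cone they generate:
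\[
\mathcal M=\{\mu:\mu_L\ge0,\ \mu_H+\tau\mu_L\ge0\},\qquad \mu=(\mu_H+\tau\mu_L)e+\mu_L\ell.
\]
It contains all nonnegative vectors. Put $|\mu|=\mu_H+\mu_L$, which is positive on $\mathcal M\setminus\{0\}$ because $\tau<1$. Treating $\mu$ as a row vector, define
\[
\mu^{a,y}=\mu\diag(k^a(y))\Pi,\qquad A(q,\mu)=\sup_\sigma\mu\cdot Y^q(\sigma),\qquad S(q,\mu)=\max\{\mu\cdot R,A(q,\mu)\}.
\]
In this notation, \eqref{eq:cert} says
\begin{equation}\label{eq:cert2}
A(1,e)\le e\cdot R,\qquad A(0,\ell)\le\ell\cdot R.
\end{equation}

\begin{lemma}[Signed weights]\label{lem:cone}
Let $\mu\in\mathcal M$, $q\in[0,1]$ and $a\in\{0,1\}$.
\begin{enumerate}
\item[(i)] $\mu^{a,y}\in\mathcal M$ for every $y$, and $\sum_y|\mu^{a,y}|=|\mu|$.
\item[(ii)] $A$ and $S$ are nonincreasing in $q$, and $S(q,\mu)\le K_1|\mu|$ for a constant $K_1$.
\item[(iii)] $a\,\mu\cdot(d-\kappa q\one)-g|\mu|+\sum_yS(q^{a,y},\mu^{a,y})\le A(q,\mu)$.
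\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum is immediate. The vector $e^{a,y}$ is nonnegative, and so is $\ell^{a,y}$ if $\tau=0$. Let $\tau>0$, $z=1/\tau\ge\Lambda^*$, $k=k^a(y)$ and $\nu=\ell^{a,y}$. Then $k_H\le\Lambda k_L$, so
\[
\nu_L=k_L(1-\pl)-\tau k_H(1-\ph)\ge0,
\]
\[
\nu_H+\tau\nu_L=\tau\bigl[k_L(\pl z+1-\pl)-\tau k_H(\ph z+1-\ph)\bigr]\ge0,
\]
where the last inequality follows from $F(z)\le z$.

(ii) It suffices to consider deterministic trials. Attach to each report history the weight $\mu'$ obtained by applying $\mu\mapsto\mu^{a,y}$ along it. Then $\mu\cdot Y^q(\sigma)$ is the sum of $\mu'\cdot R$ over terminal histories and of
\[
J_j\,\mu'\cdot d-(\kappa J_jq_j+g)|\mu'|
\]
over the others. Each $|\mu'|$ is nonnegative by (i), and each $q_j$ is nondecreasing in $q$. This proves monotonicity.

Since $A(0,\cdot)$ is sublinear and $A(0,\ell)$ is finite, the bound follows once $A(0,e)<\infty$. Compare the attributions from opening beliefs $0$ and $1$ along the same reports. From day 2, both lie in $[\pl,\ph]$. A report preserves their difference in log odds or removes it. In log odds, the overnight map $u\mapsto p=\gamma u+(1-\gamma)\pi$ has slope
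\[
\frac{\gamma u(1-u)}{p(1-p)}\le\frac{\gamma}{\gamma+4(1-\gamma)\pi(1-\pi)}<1,
\]
because $p(1-p)\ge\gamma u(1-u)+(1-\gamma)\pi(1-\pi)$. The differences in attribution are thus summable, uniformly over histories. Hence $A(0,e)$ exceeds $A(1,e)\le r$ by at most a constant.

(iii) Choose $a$ on the first day, and after each report either end or continue with a nearly optimal trial.
\end{proof}

\subsection{The responder's highest payoff}

We isolate the properties of equilibrium that the bounds use, so that Appendix~\ref{app:unknown} can apply them to limits. An \emph{incentive process} is a sequence of random variables revealed in the order
\[
(P_j,V_j),\quad(q_j,U_j),\quad(J_j,W_j),\quad y_j,\qquad j=1,2,\dots
\]
Here $P_j\in(0,1)$, $q_j\in[0,1]$, $J_j\in\{0,1\}$ and $U_j\in\mathbb R^2$. The vector $V_j$, and each entry $W_j(y)$ of the array $W_j$, lie in $[0,d_H/(1-\delta)]^2$. We require the following, each step being conditional on all earlier steps.
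\begin{enumerate}
\item[(a)] $q_j$ has mean $P_j$.
\item[(b)] $U_j\le V_j$, with equality in coordinate $H$ if $q_j>0$ and in coordinate $L$ if $q_j<1$.
\item[(c)] $J_j(d-\kappa q_j\one)+\delta\sum_y\diag(k^{J_j}(y))\Pi W_j(y)$ has mean $U_j$.
\item[(d)] $y_j$ has law $q_jk^{J_j}_H+(1-q_j)k^{J_j}_L$, and $(P_{j+1},V_{j+1})=(q_j^{J_j,y_j},W_j(y_j))$.
\end{enumerate}
Every Nash equilibrium generates such a process. Let $V_j$ list the responder's optimal unnormalized values under the two preferences at the start of the day, against the proposer's strategy and the attributions. These depend only on the public history, and are nonnegative because declining is always possible. Let $U_j$ list the values after the day's move, and $W_j(y)$ tomorrow's values after report $y$. Property (b) holds because a move that a preference makes on the path is optimal for it.

\begin{lemma}[The bound]\label{lem:max}
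Let $K_0\ge0$ satisfy $\mu\cdot R\ge-K_0|\mu|$ on $\mathcal M$. In every incentive process, almost surely,
\[
\mu\cdot V_j\le S(P_j,\mu)+\Bigl(\frac{g}{1-\delta}+K_0\Bigr)|\mu|\qquad\text{for all $j$ and all }\mu\in\mathcal M.
\]
\end{lemma}

\begin{proof}
Let $D$ be the smallest constant such that almost surely $\mu\cdot V_j\le S(P_j,\mu)+D|\mu|$ for all $j$ and $\mu\in\mathcal M$. It is finite because $V_j$ is bounded and $-K_0|\mu|\le S\le K_1|\mu|$. As a bounded supremum of linear functions, $S(p,\cdot)$ is continuous on the segment $|\mu|=1$. We may therefore work with one $\mu$ at a time from a countable dense set.

Call $\mu$ \emph{admissible at $q$} if $0<q<1$, or if $(q,\mu)$ is $(1,e)$ or $(0,\ell)$. Every report with $\mu^{a,y}\ne0$ then has positive probability at $q$. For $(0,\ell)$, this holds because a report with $k^a_L(y)=0$ forces $\tau=0$. Properties (c) and (d) and Lemma~\ref{lem:cone}(i) thus give, whenever $\mu$ is admissible at $q_j$,
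\begin{equation}\label{eq:step}
\mu\cdot U_j\le\E\Bigl[J_j\,\mu\cdot(d-\kappa q_j\one)+\delta\sum_yS(q_j^{J_j,y},\mu^{J_j,y})\Bigr]+\delta D|\mu|,
\end{equation}
where the expectation is conditional on the steps through $(q_j,U_j)$. Since $\delta S(q,\nu)\le S(q,\nu)+(1-\delta)K_0|\nu|$, Lemma~\ref{lem:cone}(iii) yields
\begin{equation}\label{eq:step2}
\mu\cdot U_j\le A(q_j,\mu)+D'|\mu|,\qquad D'=g+(1-\delta)K_0+\delta D.
\end{equation}

Now condition on the steps through $(P_j,V_j)$. Suppose the event $P_j\le q_j<1$ has positive probability. On it, $U_j=V_j$ and every $\mu$ is admissible. By~\eqref{eq:step2} and monotonicity, $\mu\cdot V_j\le A(P_j,\mu)+D'|\mu|$.

Otherwise, (a) and $P_j\in(0,1)$ imply that $q_j=1$ and $q_j<1$ both have positive probability. On the first event, (b), \eqref{eq:step2} and~\eqref{eq:cert2} give
\[
e\cdot V_j=e\cdot U_j\le e\cdot R+D'.
\]
On the second, $V_j$ and $U_j$ agree in coordinate $L$, and $V_j$ is weakly larger in coordinate $H$. Hence
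\[
\ell\cdot V_j\le\ell\cdot U_j\le A(0,\ell)+D'|\ell|\le\ell\cdot R+D'|\ell|.
\]
Both conclusions concern only $V_j$, so they hold together. Taking nonnegative combinations gives $\mu\cdot V_j\le\mu\cdot R+D'|\mu|$ on $\mathcal M$.

In both cases $\mu\cdot V_j\le S(P_j,\mu)+D'|\mu|$. Therefore $D\le D'$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i)]
Use a certificate with charge $g^*$ and take $\mu=(P_1,1-P_1)$. Then $u_2=(1-\delta)\mu\cdot V_1\le g^*+(1-\delta)(K_0+K_1)$, and $u_2\ge0$ because $V_1\ge0$.
\end{proof}

\subsection{The end of activity}

The next lemma implies Proposition~\ref{prop:main}(iii).

\begin{lemma}[Termination]\label{lem:end}
If $g^*=0$, every incentive process has $J_j=0$ almost surely from the first day with $P_j\ge\pi$ onward. Moreover, $\E\sum_jJ_j$ is bounded by a constant depending only on $\gamma$, $\pi$ and $k^1$.
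\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cert}, there is a certificate $(0,0,\tau)$. Thus $R=0$ and $S\ge0$. Lemma~\ref{lem:max} holds with $K_0=0$, and~\eqref{eq:step} holds with $D=0$.

\emph{Step 1: $V_j=0$ whenever $P_j\ge\pi$.} For a trial, let $\alpha_\theta(\sigma)$ be the expectation of $\sum_jJ_j(d_{\theta_j}-\kappa\one\{\theta_j=H\})$ given $\theta_1=\theta$. When the opening belief $p$ is correct, attributions are Bayesian posteriors, so
\[
(p,1-p)\cdot Y^p(\sigma)=p\,\alpha_H(\sigma)+(1-p)\alpha_L(\sigma).
\]
By~\eqref{eq:cert}, $\alpha_H(\sigma)\le0$ for every trial. Apply this to $\sigma$ preceded by $n$ idle days whose reports the rule ignores, and let $n\to\infty$. This gives $\pi\alpha_H(\sigma)+(1-\pi)\alpha_L(\sigma)\le0$. By linearity, $S(p,(p,1-p))=0$ for $p\in[\pi,1]$. Lemma~\ref{lem:max}, $V_j\ge0$ and $P_j\in(0,1)$ prove the claim.

\emph{Step 2: if $V_j=0$, then $J_j=0$ and $V_{j+1}=0$.} Let $b$ be the probability of $J_j=1$ given the steps through $(q_j,U_j)$, and suppose $b>0$. Continuation values are nonnegative, so (b) and (c) give $b(d_H-\kappa q_j)\le0$. Hence $q_j>0$.

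If $q_j=1$, then $e\cdot U_j=0$. Lemma~\ref{lem:cone}(iii) and $A(1,e)\le0$ bound the sum in~\eqref{eq:step} by $J_j(\kappa-d_H)$. So~\eqref{eq:step} gives $0\le-b(1-\delta)(\kappa-d_H)$, a contradiction.

If $q_j<1$, then $U_j=0$. In~\eqref{eq:step} with $\mu=\ell$, replace $\delta$ by one and lower $q_j$ to zero inside $S$; neither change reduces the right side. Lemma~\ref{lem:cone}(iii) then gives $0\le A(0,\ell)-b\kappa q_j|\ell|<0$, again a contradiction.

Thus $b=0$. By (b)--(d), $0=(q_j,1-q_j)\cdot U_j=\delta\,\E[(P_{j+1},1-P_{j+1})\cdot V_{j+1}]$, so $V_{j+1}=0$.

\emph{Step 3: counting active days.} Let $N\le\infty$ be the first day with $P_j\ge\pi$. Steps 1 and 2 rule out activity from day $N$ onward. If $\gamma=0$, then $N\le2$. Otherwise, note that $P_{j+1}-P_j$ has conditional mean $(1-\gamma)(\pi-P_j)$. Optional stopping gives $\E\sum_{j<N}(\pi-P_j)\le1/(1-\gamma)$, and hence
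\[
\E\sum_{j<N}|P_{j+1}-\pi|\le\frac1{1-\gamma}+1.
\]
On an active day with attribution $q$, the conditional mean of $|P_{j+1}-\pi|$ is
\[
\gamma\sum_y\bigl|q(1-\pi)k^1_H(y)-(1-q)\pi k^1_L(y)\bigr|.
\]
The sum is continuous in $q$ and never zero, since $k^1_H\ne k^1_L$. If $c>0$ is its minimum on $[0,1]$, then $\E\sum_jJ_j\le(2-\gamma)/[(1-\gamma)\gamma c]$.
\end{proof}

\section{Equilibrium constructions}\label{app:construct}

This appendix proves Proposition~\ref{prop:main}(ii). Write $f_j=J_j(d_{\theta_j}-\kappa q_j)$.

A \emph{menu with premium $r$} assigns a trial to each announcement $m\in\{H,L\}$, with opening belief $1$ after $H$ and $0$ after $L$. Each trial must be active on its first day with positive probability. The menu also specifies a \emph{transfer} $t$, a real function of $m$ and of the trial's lottery and reports. With
\[
Z_\theta(m)=\E\Bigl[\sum_{j\le T}f_j+t+R_{\theta_{T+1}}\Bigm|\theta_1=\theta,\ m\Bigr],
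\]
we require $Z_\theta(m)\le R_\theta$ for all $\theta$ and $m$, with equality when $m=\theta$. Transfers are only an accounting device; they will become changes in the promised value.

Since $k^1_H$ and $k^1_L$ are linearly independent, any vector $z\in\mathbb R^2$ is the vector of expectations, given $\theta_1$ and $m$, of a function of $(J_1,y_1)$ that depends linearly on $z$. We call this function a \emph{first-day transfer}.

\medskip\noindent\emph{Step 1: for every $g\in(0,g^*)$, some menu has $t\le-gT$.} At charge $g$, let
\[
h(r)=\sup_\sigma\{Y^1_H-r\},\qquad l(r)=\min_{0\le\tau\le1/\Lambda^*}\ \sup_\sigma\{Y^0_L-\tau(Y^0_H-r)\}.
\]
The minimum exists by lower semicontinuity. The expressions in braces are uniformly Lipschitz in $r$, so the sets $\{h>0\}$ and $\{l>0\}$ are open. The one-day idle trial shows that the first contains all very negative $r$ and the second all large $r$. They cover the real line, because no certificate has charge $g$. They must therefore intersect. Fix $r$ in both.

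Since $h(r)>0$, some trial $\sigma_H$ has $c\equiv Y^1_H(\sigma_H)-r>0$. Next, the pairs $\bigl(Y^0_L,\ Y^0_L-(Y^0_H-r)/\Lambda^*\bigr)$ generated by trials form a convex set. If it missed the open positive quadrant, a separating line would give an allowed $\tau$ contradicting $l(r)>0$. So some trial $\sigma_L$ has
\[
Y^0_L(\sigma_L)>\max\{0,Y^0_H(\sigma_L)-r\}/\Lambda^*.
\]
Choose an audit whose likelihood ratio $\Lambda_n$ is close enough to $\Lambda^*$ that this inequality holds with $\Lambda_n$ in its place. Mix this audit into $\sigma_L$, and a one-day active trial into both $\sigma_H$ and $\sigma_L$, with probabilities small enough to preserve the strict inequalities. Let $c$ refer to the modified $\sigma_H$. In each of the following cases, $t$ is $-gT$ minus nonnegative fines.

Suppose $Y^1_L(\sigma_H)\le c$. After $H$, use $\sigma_H$ and the fine $c$, so that $Z_H(H)=r$ and $Z_L(H)\le0$. After $L$, use $\sigma_L$ and a fine upon conviction whose expected cost to $H$ is $\max\{0,Y^0_H(\sigma_L)-r\}$. Its cost to $L$ is smaller by the factor $\Lambda_n$, so $L$ keeps a positive value. Remove that value by a constant fine. Then $Z_L(L)=0$ and $Z_H(L)\le r$.

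Suppose instead $Y^1_L(\sigma_H)>c$. Lowering $r$ raises $Y^1_H(\sigma_H)-r$ and lowers $Y^1_L(\sigma_H)$, both linearly. At some lower premium they equal a common $c'>0$. Use this premium, and use $\sigma_H$ with the fine $c'$ after both announcements. After $L$, add the fine $\kappa\sum_jJ_j(q^1_j-q^0_j)\ge0$, where superscripts give the opening belief. Then $Z_\theta(m)=R_\theta$ for all $\theta$ and $m$.

\medskip\noindent\emph{Step 2: promises.} Fix target frequencies $(\pi a_H,(1-\pi)a_L)$, with $a_H,a_L\in(0,1)$, at which the responder's payoff $w^\circ$ in~\eqref{eq:account} lies in $(0,g^*)$. Choose
\[
0<w^-<w^\circ<w^+<g<g^*.
\]
We use three menus with a common premium. The \emph{top} menu comes from Step~1. The \emph{middle} menu lasts one day and is active with probability $a_m$ after announcement $m$. The \emph{bottom} menu has one active day followed by $n$ idle days. In the last two, first-day transfers make $Z_\theta(m)=R_\theta$ for all $\theta$ and $m$. The bottom transfer is bounded independently of $n$, so we can fix $n$ with $(n+1)w^-/2+t>1$ after every record.

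Play proceeds in cycles, each starting with a public promise $w$, initially $w^\circ$. The cycle uses the top menu if $w\ge w^+$, the bottom menu if $w\le w^-$, and the middle menu otherwise. On its first day, the responder accepts and truthfully announces the preference, and the lottery for the trial is drawn. On its other days, the responder accepts with a fixed message. The proposer implements as the trial directs. The next promise $w'$ is defined by
\begin{equation}\label{eq:promise}
\delta^Tw'=w+(1-\delta)(t+t_\delta),
\end{equation}
where $t_\delta$ is the first-day transfer with the same conditional expectations as
\[
\sum_{j\le T}(1-\delta^{j-1})f_j+(1-\delta^T)R_{\theta_{T+1}}.
\]
The menus do not depend on $\delta$, so $t_\delta=O(1-\delta)$ and
\[
w'-w=(1-\delta)(Tw+t)+O\bigl((1-\delta)^2\bigr).
\]
Let $I=[w^-/2,(w^++g)/2]$. For $\delta$ near one and $w\in I$, the promise moves by $O(1-\delta)$, surely falls under the top menu, and surely rises under the bottom menu. It therefore stays in $I$.

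Any other move by the responder is attributed to $H$ and, if it is an acceptance, implemented. Such a move, or a departure from the trial by the proposer, leads to the zero equilibrium from the next day. Within cycles, beliefs follow~\eqref{eq:update}.

\medskip\noindent\emph{Step 3: incentives.} If the next cycle is worth $w'+(1-\delta)R_\theta$ under preference $\theta$, then by~\eqref{eq:promise} announcing $m$ now is worth exactly $w+(1-\delta)Z_\theta(m)$. Promises are bounded, so $w+(1-\delta)R_\theta$ is the responder's actual value at the start of a cycle, whatever the forecast. Truthful announcement is thus optimal. On any day of a cycle, conforming is worth $w+O(1-\delta)>0$, while an unexpected move is worth at most zero.

The responder obtains at most $d_H$ per active day and the proposer at least $\min\{v_H,v_L\}$. The proposer's value from the next cycle is therefore bounded away from zero as $\delta\to1$, whereas a deviation gains $O(1-\delta)$ and forfeits that value. By the one-shot deviation principle, the profile is a perfect Bayesian equilibrium for $\delta$ near one.

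\medskip\noindent\emph{Step 4: frequencies.} Consider the process that uses the middle menu forever. Its transfers $t_j$ are a function of an ergodic finite Markov chain that does not depend on $\delta$. Averaging $Z_\theta(\theta)=R_\theta$ over the stationary distribution shows that their long-run mean is $-w^\circ$. Iterating~\eqref{eq:promise}, the promise $w_{n+1}$ after $n$ such days satisfies
\[
\delta^n(w_{n+1}-w^\circ)=(1-\delta)\sum_{j\le n}\delta^{j-1}(t_j+w^\circ)+O(1-\delta),
\]
uniformly in $n$. The partial sums of $t_j+w^\circ$ are almost surely $o(n)$. Summation by parts then shows that the right side tends to zero as $\delta\to1$, almost surely and uniformly in $n$.

Let $N\le\infty$ be the first $n$ with $w_{n+1}\notin(w^-,w^+)$. It follows that $\delta^N\to0$ almost surely. The equilibrium agrees with the middle menu through day $N$, so its frequencies converge to the target.

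When $g^*>0$, such targets are dense in the compact set $X^*$. Conversely, $x_H\le\pi+O(1-\delta)$ and $x_L\le1-\pi+O(1-\delta)$ under any profile. By Proposition~\ref{prop:main}(i), every limit of Nash equilibrium frequencies lies in $X^*$. This proves Hausdorff convergence of both sets.\hfill$\square$

\section{The threshold and the value of feedback}\label{app:closed}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
\emph{Lower bound.} Take any certificate. Apply the first inequality in~\eqref{eq:cert} to $n$ active days, divide by $n$, and let $n\to\infty$. This gives $g\ge(1-\pi)d_L-\pi(\kappa-d_H)$. Applied to one active day, the second inequality reads
\[
d_L-\tau d_H+r\bigl[\pl+\tau(1-\ph)\bigr]\le(1-\tau)g.
\]
Substituting $r\ge-g/(1-\ph)$ gives $g\ge(1-\pi)(d_L-\tau d_H)\ge(1-\pi)(d_L-d_H/\Lambda^*)$. Together with $g\ge0$, these inequalities give $g\ge(1-\pi)s(\pi)$.

\emph{Upper bound.} Let $s=s(\pl)$, $g=(1-\pi)s$, $r=-s/(1-\gamma)$ and $\tau=1/\Lambda^*$. Then $\Pi R-R-g\one=(0,-s)$, so telescoping gives
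\[
Y^q_\theta(\sigma)-R_\theta=\E\Bigl[\sum_{j\le T}\bigl(f_j-s\one\{\theta_j=L\}\bigr)\Bigm|\theta_1=\theta\Bigr].
\]
With the weights $\mu'$ from the proof of Lemma~\ref{lem:cone}(ii), $\mu\cdot(Y^q-R)$ is the sum over nonterminal histories of
\[
J_j\,\mu'\cdot(d-\kappa q_j\one)-s\mu'_L.
\]
To verify~\eqref{eq:cert2}, we show that each term is nonpositive for $(q,\mu)=(1,e)$ and $(0,\ell)$. On idle days this follows from $\mu'_L\ge0$. On an active first day, the terms are $d_H-\kappa<0$ and $d_L-\tau d_H-s\le0$, respectively.

On a later day, $q_j\ge\pl$, and we claim that $\mu'_H\le q_j|\mu'|$. Let $\lambda^\theta$ be the joint probabilities of the history and today's preference given $\theta_1=\theta$. Then $\lambda^H_H=q^1_j|\lambda^H|$ and $\lambda^L_H=q^0_j|\lambda^L|$, with $q^0_j\le q^1_j$. The claim follows because $\mu'=\lambda^H$ in the first case and $\mu'=\lambda^L-\tau\lambda^H$ in the second. The term on an active day is therefore
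\[
(d_L-\kappa q_j-s)|\mu'|+(\Delta+s)\mu'_H\le\bigl[(1-q_j)(d_L-s)-q_j(\kappa-d_H)\bigr]|\mu'|\le0,
\]
by the definition of $s(\pl)$ and $q_j\ge\pl$.

Parts (i) and (ii) follow because the last entry of $s(p)$ is positive exactly when $p<\widehat p$, and $\Lambda^*\le d_H/d_L$ exactly when $F(d_H/d_L)\le d_H/d_L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blackwell}]
If the finer reports have $\Lambda=\infty$, their sustainable gain is $(1-\pi)d_L$, the largest possible by Proposition~\ref{prop:closed}. Otherwise, every report has positive probability under $L$. We show that a certificate for the finer reports is one for the coarser reports. Garbling weakly lowers $\Lambda$ and $\Lambda^*$, so its $\tau$ remains allowed.

Take a deterministic trial for the coarse reports. It can be run with fine reports by garbling them through the lottery, while attributions use the fine reports. Under a correct opening belief, $\E[J_jq_j]=\Pr(J_j=1,\theta_j=H)$ in both versions, so $Y^1_H$ and $Y^0_L$ are unchanged. It suffices to show that $Y^0_H$ weakly falls, or that $\E[J_jq^0_j\mid\theta_1=H]$ weakly rises for each $j$.

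Treat the coarse report as part of the fine one, and refine the days before $j$ one at a time. A history leading to an active day $j$ has a likelihood matrix $M$, the product of the matrices $\diag(k^{J_i}(y_i))\Pi$ over $i<j$. It contributes $(M\one)_HM_{LH}/(M\one)_L$ to this expectation. Write $M=B\diag(k)C$, where $k$ is the likelihood vector on the day being refined. The matrices $B$ and $C$ are nonnegative and have nonnegative determinants. The contribution is
\[
\Psi(k)=\frac{(\alpha\cdot k)(\beta\cdot k)}{\eta\cdot k},\qquad
\alpha_\theta=B_{H\theta}(C\one)_\theta,\quad\beta_\theta=B_{L\theta}C_{\theta H},\quad\eta_\theta=B_{L\theta}(C\one)_\theta,
\]
with $\eta_L>0$. The determinant conditions give $\alpha_H\eta_L\ge\alpha_L\eta_H$ and $\beta_H\eta_L\ge\beta_L\eta_H$. On the line $\eta\cdot k=1$, both factors in the numerator are thus nondecreasing affine functions of $k_H$, and their product is convex. Since $\Psi$ is homogeneous of degree one, it is subadditive. Refinement splits $k$ into a sum of vectors without affecting the schedule, so it weakly raises the total contribution.

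The claim about limit sets follows from Proposition~\ref{prop:main}, since the limit set is $\{0\}$ when $g^*=0$.
\end{proof}

\section{Proofs for an unknown type}\label{app:unknown}

Fix a Nash equilibrium. Let $P^\pi_j$ and $q^\pi_j$ be the probabilities of $\theta_j=H$ given $\pi$ and the public history, before and after the responder's move. Let $\epsilon_j=\E[J_j|q_j-q^\pi_j|]$.

\begin{lemma}[Attributions approach those for a public type]\label{lem:entropy}
For a constant $C$ depending only on $k^1$, $\sum_{j\le n}\epsilon_j\le C\sqrt{n\log(2n)}$.
\end{lemma}

\begin{proof}
On an active day, the report's law given the preceding public history mixes $k^1_H$ and $k^1_L$ with weight $q_j$ on the former. Given also $\pi$, the weight is $q^\pi_j$. By Pinsker's inequality, the conditional mutual information between $\pi$ and $y_j$ is at least
\[
\tfrac12\|k^1_H-k^1_L\|_1^2\,\E\bigl[J_j(q_j-q_j^\pi)^2\bigr].
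\]
By the chain rule, the sum of these terms over $j\le n$ is at most the information about $\pi$ in the public history through day $n$. That history depends on $\pi$ only through $(\theta_1,\dots,\theta_n)$, for which $\theta_1$ and the four transition counts are sufficient. The sum is thus at most $\log(2n^4)$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unknown}(i)]
Fix $\delta$. Let $V_j$, $U_j$ and $W_j$ be the optimal values defined in Appendix~\ref{app:bound} for a responder who knows $\pi$ and faces the equilibrium attributions and proposer strategy. They are bounded functions of $\pi$ and the public history, and $U_j\le V_j$.

\emph{Step 1: moves are eventually almost optimal.} Two preference chains with types $z$ and $z'$ and a common starting point can be coupled to agree for $i$ days with probability at least $1-i|z-z'|$. The value of every continuation strategy is thus Lipschitz in the type, with a constant depending only on $\delta$ and the payoffs. Let $\widehat\pi_j$ be the share of $H$ among the first $j$ preferences. The responder can follow the equilibrium before day $j$ and then play optimally for type $\widehat\pi_j$. This earns at least $V_{j,\theta_j}-C'|\pi-\widehat\pi_j|$ from day $j$, for a constant $C'$. Equilibrium play earns at most $U_{j,\theta_j}$. Nash optimality and the ergodic theorem give
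\begin{equation}\label{eq:regret}
\E\bigl[(q^\pi_j,1-q^\pi_j)\cdot(V_j-U_j)\bigr]\le C'\,\E|\pi-\widehat\pi_j|\longrightarrow0.
\end{equation}

\emph{Step 2: a stationary limit.} The records $(\pi,P^\pi_j,V_j,q^\pi_j,U_j,J_j,W_j,y_j)$ lie in a compact metric space. Average their laws over $j\le n$. From any sequence of horizons, extract a subsequence along which these averages converge weakly, to the law of $(\pi,P,V,q,U,J,W,y)$.

Conditional on $\pi$, this limit satisfies the one-day conditions (a)--(d). Indeed, (a), (c) and the law of $y$ in (d) each say that certain continuous functions of the record have mean zero against every continuous function of the earlier entries. Before the limit, (a) and (d) hold exactly. Property (c) holds with $q_j$ in place of $q_j^\pi$, and the resulting error is at most a multiple of $\epsilon_j$, whose average vanishes by Lemma~\ref{lem:entropy}. Property (b) follows from $U_j\le V_j$ and~\eqref{eq:regret}.

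Moreover, $(P^\pi_{j+1},V_{j+1})$ is obtained from the day's record by the continuous map in (d). Shifting an average by one day changes it by $O(1/n)$. Hence $(\pi,q^{J,y},W(y))$ has the same law as $(\pi,P,V)$. In particular, $P\in[\pl,\ph]$.

\emph{Step 3: no activity in the limit.} For almost every $\pi$, start $(P,V)$ from its conditional law. Draw the rest of the day's record from its conditional law given $(\pi,P,V)$, pass to $(q^{J,y},W(y))$, and repeat. The result is a stationary incentive process for the public type $\pi$. If $g^*(\pi)=0$, Lemma~\ref{lem:end} makes its expected number of active days finite, so stationarity forces $\Pr(J=1\mid\pi)=0$.

The set $\{g^*(\pi)=0\}$ is closed in $(0,1)$, since the conditions for $(0,0,\tau)$ to be a certificate are closed in $(\pi,\tau)$. All the averaged laws have the same marginal on $\pi$. Its indicator can therefore be approximated in mean by continuous functions, uniformly over these laws. The expectation in (i) thus converges along the subsequence to $\E[\one\{g^*(\pi)=0\}J]=0$. The original sequence of horizons was arbitrary.
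\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unknown}(ii)]
Write $\langle X\rangle_i=(1-\delta)\sum_{j\ge i}\delta^{j-i}X_j$. Let $B=\{\pi>\widehat p\}$, and let $B_i$ be the event that $\Pr(B\mid\theta_1,\dots,\theta_i)>1/2$. Since the preference sequence determines $\pi$ almost surely, the probability $\beta_i$ that exactly one of $B$ and $B_i$ occurs tends to zero. It depends on neither $\delta$ nor the equilibrium.

The responder could decline from day $i$ onward whenever $B_i$ occurs, so $\E[\one_{B_i}\langle f\rangle_i]\ge0$. Replacing $B_i$ by $B$ changes this expectation by at most $\kappa\beta_i$. Replacing $q_j$ by $q^\pi_j$ changes it by at most $\kappa\langle\epsilon\rangle_i$. Because $B$ depends only on $\pi$, we may then replace $q_j^\pi$ by $\one\{\theta_j=H\}$ without further change. Finally,
\[
J_j\bigl(d_{\theta_j}-\kappa\one\{\theta_j=H\}\bigr)\le(\kappa-\Delta)\bigl[\one\{\theta_j=L\}-(1-\widehat p)J_j\bigr],
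\]
and $\Pr(\theta_j=L\mid\pi)=1-\pi$. Bounding $J_j$ by one outside $B$, we obtain
\[
\E\langle J\rangle_i\le\bar x+\frac{\kappa}{\kappa-d_H}\bigl(\beta_i+\langle\epsilon\rangle_i\bigr).
\]
For fixed $\delta$, average over $i\le n$ and use Lemma~\ref{lem:entropy} to obtain the first claim. For fixed $i$, the same lemma gives $\langle\epsilon\rangle_i\to0$ as $\delta\to1$, uniformly over equilibria. Since $x_H+x_L\le\E\langle J\rangle_i+1-\delta^{i-1}$, letting $\delta\to1$ and then $i\to\infty$ gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unknown}(iii)]
After an active day, sound an alarm if the report is $y$, and also with a small probability determined by the lottery. The alarm probabilities then satisfy $b_H,b_L>0$ and $b_Hd_L>b_Ld_H$. An alarm starts a suspension of $n$ days. Outside suspensions, the responder accepts exactly under $L$, and acceptance is attributed to $L$. During a suspension, the responder declines; an acceptance is attributed to $H$ and does not alter the schedule. Messages are ignored. The proposer implements every acceptance, and a refusal leads to the zero equilibrium. Only the responder's choice outside suspensions needs checking.

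Fix $\pi$, and let $V$ be the responder's unnormalized values outside a suspension. Write $G=(1-\delta)V_L>0$, and let $c=\delta\Pi V-\delta^{n+1}\Pi^{n+1}V$ be the cost of an alarm. Then
\[
V_H=\delta(\Pi V)_H,\qquad V_L=d_L+\delta(\Pi V)_L-b_Lc_L.
\]
The first equation gives $V_L-V_H=G/(1-\delta\ph)>0$. Hence $V_L\ge\delta(\Pi V)_L$, and $L$ prefers to accept. Also, $V_L-\delta(\Pi V)_L$ and $c_H-c_L$ are $O(G)$, uniformly in $n$, $\delta$ and the types in the support, because $1-\ph$ is bounded away from zero. The gain to $H$ from accepting is therefore
\[
d_H-b_Hc_H=d_H-\frac{b_H}{b_L}d_L+O(G).
\]
Each active day starts a suspension with probability $b_L$, and suspensions do not overlap. Thus $G\le d_L/[b_L(\delta+\dots+\delta^n)]$. For $n$ large and $\delta$ near one, the gain is negative for every type in the support. The strategy is then optimal for each such type, and hence under every private belief about the type. For each $\pi$, the preference and the remaining suspension form a finite Markov chain in which active days recur, so their long-run share is positive.
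\end{proof}

\end{document}
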